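\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title[A maximum principle for vectors with symmetries]
{A maximum principle proof of the central limit theorem for random vectors
with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.\ Meckes and M.\ Meckes bounded the distance from normality of a linear
functional of an isotropic random vector which is invariant under the
reflections determined by a tight frame. We give a short, self-contained proof
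of their theorem, with each of its constants lowered to $1$. The symmetry is
applied only to the test functions $|w-t|$, and an elementary maximum principle
turns the outcome into a bound on the distribution function. The proof uses
neither smoothing nor the solution of Stein's equation. We also include a brief
proof of their companion theorem on spherically symmetric vectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^n$, $n\ge 2$, and let
$$W_\theta=\inprod{X}{\theta}$$
be its marginal in a direction $\theta\in S^{n-1}$. As in \cite{MM}, it is a
standing assumption that $X$ is {\em isotropic}: every $W_\theta$ is centered
and has variance $1$. The main theorem of E.\ Meckes and M.\ Meckes
\cite[Theorem 1]{MM} bounds the distance between the distribution function of
$W_\theta$ and the normal one when $X$ has enough reflection symmetries. It
applies, for example, to the uniform measure on an $\ell_p^n$ ball or a regular
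simplex. It consists of two estimates, one in terms of third moments and one for
bounded vectors.

The proof in \cite{MM} builds an exchangeable pair from a random reflection and
then appeals to a theorem of Stein \cite[Lecture III]{Stein} for the first
estimate and to a theorem of Rinott and Rotar \cite{RR} for the second. Each of
these is proved by smoothing the indicator of a half-line and estimating two
derivatives of the solution of Stein's equation. Shao and Su \cite{SS} later
treated bounded pairs by means of a concentration inequality.

The simplest earlier route that we know, and the closest to ours, is that of
Shao and Zhang \cite{SZ}. They avoid smoothing, and obtain bounds of both types
from a single inequality. Their proof works with the explicit solution $f_t$ of
$$f'(w)-wf(w)=\ind_{\{w\le t\}}-\Phi(t).$$
It requires bounds on $f_t'$ and $wf_t(w)$, the monotonicity of $wf_t(w)$, and
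one-sided estimates for the two monotone parts of $f_t'$. Corollary 2.1 of
\cite{SZ} yields the second estimate of \cite{MM}, and Corollary 2.2 yields the
first with the constant $4$ in place of $(8/\pi)^{1/4}$.

Here we dispense with $f_t$ altogether. A standard normal variable $Z$ satisfies
\begin{equation}\label{E:gauss}
\E\big[Z|Z-t|\big]=\E\sgn(Z-t)\qquad\mbox{for all $t\in\R$},
\end{equation}
by an integration by parts. Beyond its mean and variance, this is the only
property of $Z$ we need. By examining the signs of derivatives at two maximum
points, we show that a standardized variable which satisfies \eqref{E:gauss} up
to an error $\epsilon$ has distribution function within $\epsilon$ of $\Phi$.
For $W_\theta$, the error in \eqref{E:gauss} can be computed exactly from the
symmetry, and both estimates of \cite{MM} are read off from that formula.

The maximum principle argument is the part of the proof which we believe to be
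new. The use of the reflections comes from \cite{MM}, and \eqref{E:gauss} is a
case of Stein's characterization of the normal law. Controlling the reflections
that cross a given level by means of $\E|W_\theta|\le 1$ is a form of the
concentration inequality in \cite{SS}, and balancing this against a third moment
is done in \cite[Corollary 2.2]{SZ}.

Section \ref{S:statements} states the results and compares them with those of
\cite{MM}. Section \ref{S:maximum} proves the maximum principle, and Section
\ref{S:proof} applies it to prove the main theorem. Section \ref{S:rotations},
which is independent of the others, treats the second theorem of \cite{MM}, on
spherically symmetric vectors. No result from the literature on normal
approximation is assumed.

\subsection*{Notation}

Unit vectors $u_1,\ldots,u_m\in\R^n$ form a {\em normalized tight frame} if
\begin{equation}\label{E:frame}
\inprod{x}{y}=\frac nm\sum_{i=1}^m x_{(i)}y_{(i)}
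\quad\mbox{for all $x,y\in\R^n$},
\qquad\mbox{where } x_{(i)}=\inprod{x}{u_i}.
\end{equation}
Throughout, $Z$ is a standard normal random variable, with density $\varphi$ and
distribution function $\Phi$. We write $x_+=\max\{x,0\}$, and $\|Y\|_\infty$ for
the essential supremum of $|Y|$. Total variation is normalized as in \cite{MM}:
$$d_{TV}(Y,Z)=2\sup\big\{|\Prob[Y\in A]-\Prob[Z\in A]| : A\subset\R
\mbox{ Borel}\big\}.$$

\section{Statements of results}\label{S:statements}

We prove the theorem of \cite{MM} in the following sharper form.

\begin{thm}\label{T:main}
Let $u_1,\ldots,u_m$ be a normalized tight frame, and let $X$ be an isotropic
random vector whose law is preserved by reflection in each hyperplane
$u_i^\perp$. For $\theta\in S^{n-1}$, put
$$\xi_i=\theta_{(i)}X_{(i)},\qquad V=\frac nm\sum_{i=1}^m\xi_i^2 .$$
Then
$$\sup_{t\in\R}\big|\Prob[W_\theta\le t]-\Phi(t)\big|\le \E|V-1|
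+\min\left\{\sqrt{\frac nm\sum_{i=1}^m\E|\xi_i|^3},\
\max_{1\le i\le m}\|\xi_i\|_\infty\right\}.$$
\end{thm}

In the form used in \cite{MM}, this reads as follows.

\begin{cor}\label{T:MM}
In the setting of Theorem \ref{T:main}, let
$$S=\sqrt{\frac{n^2}{m^2}\sum_{i,j=1}^m\theta_{(i)}^2\theta_{(j)}^2
\E\big[X_{(i)}^2X_{(j)}^2\big]-1}.$$
Then
$$\sup_{t\in\R}\big|\Prob[W_\theta\le t]-\Phi(t)\big|\le S+
\sqrt{\frac nm\Big(\max_{1\le j\le m}\E|X_{(j)}|^3\Big)
\sum_{i=1}^m|\theta_{(i)}|^3}.$$
When $|X_{(i)}|\le a$ almost surely for every $i$, one also has
$$\sup_{t\in\R}\big|\Prob[W_\theta\le t]-\Phi(t)\big|\le S+
na^3\max_{1\le i\le m}|\theta_{(i)}|^3.$$
\end{cor}

Theorem 1 of \cite{MM} is this statement with the coefficients $2$ and
$(8/\pi)^{1/4}$ on the two terms of the first bound, and $24$ and $172$ on those
of the second. All four exceed $1$, so Corollary \ref{T:MM} contains that
theorem. For special classes of coordinatewise symmetric vectors, better rates
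are known by other methods; see Goldstein and Shao \cite{GS} and Klartag
\cite{Klartag}.

\medskip

The next statement is \cite[Theorem 7]{MM}, with the constants halved and
without the assumption of a finite third moment.

\begin{thm}\label{T:sphere}
If $X$ is isotropic and spherically symmetric, then for every
$\theta\in S^{n-1}$,
\begin{equation*}\begin{split}
d_{TV}(W_\theta,Z)&\le 2\,\E\big|1-\E[X_2^2|X_1]\big|\\
&\le\frac{2}{n-1}\E\big|\|X\|_2^2-n\big|+\frac{4}{n-1}\\
&\le\frac{2}{n-1}\sqrt{\Var\big(\|X\|_2^2\big)}+\frac{4}{n-1}.
\end{split}\end{equation*}
\end{thm}

\section{Stein's method by a maximum principle}\label{S:maximum}

The following calculus lemma takes the place of the usual estimates for the
solution of Stein's equation.

\begin{lemma}\label{L:max}
Suppose that $g:\R\to\R$ has a Lipschitz derivative, tends to $0$ at
$\pm\infty$, and satisfies
$$|g''(t)+tg'(t)-2g(t)|\le\epsilon\qquad\mbox{for almost every $t$}.$$
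Then $|g''|\le 2\epsilon$ almost everywhere.
\end{lemma}

\begin{proof}
The function $h(t)=2g(t)-tg'(t)$ is locally Lipschitz, and
$|g''-h|\le\epsilon$ almost everywhere. It is therefore enough to prove that
$|h|\le\epsilon$. Since $g$ may be replaced by $-g$, it is enough to prove that
the open set $U=\{h>\epsilon\}$ is empty. Note that $g''>0$ almost everywhere on
$U$.

First, $2g\le\epsilon$. Otherwise $g$ attains its maximum at a point $s$ with
$h(s)=2g(s)>\epsilon$. Then $s\in U$, so $g$ is strictly convex near its maximum
point, which is impossible.

It follows that $tg'(t)=2g(t)-h(t)<0$ on $U$. Hence $0\notin U$, and
$$th'(t)=tg'(t)-t^2g''(t)<0\qquad\mbox{almost everywhere on $U$}.$$
So from any point of $U$, a small step toward the origin increases $h$. The
maximum of $h$ over an interval $[-T,T]$ is therefore attained outside $U$, and
is at most $\epsilon$. As $T$ is arbitrary, $U$ is empty.
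\end{proof}

\begin{prop}\label{P:stable}
Let $W$ have mean $0$ and variance $1$, and define
$$\delta_W(t)=\E\big[W|W-t|-\sgn(W-t)\big].$$
If $|\delta_W(t)|\le\epsilon$ whenever $\Prob[W=t]=0$, then
$$\sup_{t\in\R}\big|\Prob[W\le t]-\Phi(t)\big|\le\epsilon.$$
\end{prop}

\begin{proof}
Let
$$g(t)=\tfrac12\E\big[(t-W)|t-W|\big]-\tfrac12\E\big[(t-Z)|t-Z|\big].$$
Because $\E(t-W)^2=\E(t-Z)^2$, we also have
$$g(t)=\E(t-W)_+^2-\E(t-Z)_+^2=\E(Z-t)_+^2-\E(W-t)_+^2,$$
so $g$ tends to $0$ at $\pm\infty$. The derivative $g'(t)=\E|t-W|-\E|t-Z|$ is
Lipschitz, and whenever $\Prob[W=t]=0$,
$$g''(t)=\E\sgn(t-W)-\E\sgn(t-Z)=2\big(\Prob[W\le t]-\Phi(t)\big).$$
At such $t$, these formulas give
$$g''(t)+tg'(t)-2g(t)=\delta_W(t)-\delta_Z(t),$$
and $\delta_Z=0$ by \eqref{E:gauss}. Lemma \ref{L:max} now shows that
$|\Prob[W\le t]-\Phi(t)|\le\epsilon$ for almost every $t$, and hence for every
$t$ by right continuity.
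\end{proof}

\medskip
{\bf Remark:}
If $W^*$ has the zero-biased distribution of $W$, introduced by Goldstein and
Reinert \cite{GR}, then
$\delta_W(t)=2(\Prob[W\le t]-\Prob[W^*\le t])$ away from the atoms of $W$. Thus
Proposition \ref{P:stable} says that the Kolmogorov distance from $W$ to $Z$ is
at most twice that from $W$ to $W^*$. This can also be deduced from the known
fact that $f_t'$ has total variation at most $2$ (see, for example,
\cite[Lemma 5]{Janisch}). We claim novelty only for the proof.

\section{Proof of Theorem \ref{T:main} and its corollary}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $W=W_\theta$, so that $W=\frac nm\sum_i\xi_i$ by \eqref{E:frame}. Fix $t$
with $\Prob[W=t]=0$, and define $\eta_i$ by
$$W-t=\eta_i+\xi_i.$$
Reflection in $u_i^\perp$ replaces $\xi_i$ by $-\xi_i$ and $W$ by $W-2\xi_i$, so
it fixes $\eta_i$. Thus $(\eta_i,\xi_i)$ and $(\eta_i,-\xi_i)$ have the same
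law. In particular $\eta_i\pm\xi_i\ne0$ almost surely, and so almost surely
$$\tfrac12\,\xi_i\big(\sgn(\eta_i+\xi_i)-\sgn(\eta_i-\xi_i)\big)
=|\xi_i|\ind_{A_i},\qquad\mbox{where } A_i=\{|\eta_i|<|\xi_i|\}.$$
Take expectations, first as the identity stands and then after multiplying by
$\eta_i$. By the symmetry,
\begin{align}
\E\big[\xi_i\sgn(W-t)\big]&=\E\big[|\xi_i|\ind_{A_i}\big],\label{E:one}\\
\E\big[\eta_i\xi_i\sgn(W-t)\big]&=\E\big[\eta_i|\xi_i|\ind_{A_i}\big].
\label{E:two}
\end{align}
Summing \eqref{E:one} over $i$ gives
\begin{equation}\label{E:mass}
\frac nm\sum_{i=1}^m\E\big[|\xi_i|\ind_{A_i}\big]
=\E\big[W\sgn(W-t)\big]\le 1.
\end{equation}
Since $W|W-t|=\frac nm\sum_i\xi_i(\xi_i+\eta_i)\sgn(W-t)$, summing
\eqref{E:two} gives
$$\delta_W(t)=\E\big[(V-1)\sgn(W-t)\big]
+\frac nm\sum_{i=1}^m\E\big[\eta_i|\xi_i|\ind_{A_i}\big].$$
As $|\eta_i|<|\xi_i|$ on $A_i$,
\begin{equation}\label{E:final}
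|\delta_W(t)|\le\E|V-1|+\frac nm\sum_{i=1}^m\E\big[\xi_i^2\ind_{A_i}\big].
\end{equation}
By \eqref{E:mass}, the last term is at most $\max_i\|\xi_i\|_\infty$. By
\eqref{E:mass} and the Cauchy--Schwarz inequality, applied to
$\xi_i^2=|\xi_i|^{1/2}|\xi_i|^{3/2}$, it is also at most
$\big(\frac nm\sum_i\E|\xi_i|^3\big)^{1/2}$. Proposition \ref{P:stable}
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:MM}]
Isotropy and \eqref{E:frame} give $\E V=\frac nm\sum_i\theta_{(i)}^2=1$. Hence
$\E|V-1|\le\sqrt{\E V^2-1}=S$, and the first bound follows. For the second, let
$b=a\max_i|\theta_{(i)}|$. Then $|\xi_i|\le b$ almost surely, so
$1=\E V\le nb^2$, and therefore $\max_i\|\xi_i\|_\infty\le b\le nb^3$.
\end{proof}

\medskip
{\bf Remarks:}
\begin{enumerate}
\item By \eqref{E:mass} and H\"older's inequality, the last term of
\eqref{E:final} is at most $\big(\frac nm\sum_i\E|\xi_i|^{p+1}\big)^{1/p}$ for
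every $p\ge1$. The two estimates of \cite{MM} correspond to $p=2$ and
$p=\infty$.

\item The argument also proves the abstract bounds quoted in \cite{MM}. Let
$(W,W')$ be an exchangeable pair with $\E W=0$, $\E W^2=1$ and
$\E[\Delta|W]=\lambda W$, where $\Delta=W-W'$ and $\lambda>0$. Take
$\xi=\Delta/2$ and $\eta=(W+W')/2-t$, and replace $\frac nm\sum_i\E$ by
$\frac2\lambda\E$ and $V$ by $\frac2\lambda\E[\xi^2|W]$. The result is
\begin{equation*}\begin{split}
\sup_{t\in\R}\big|\Prob[W\le t]-\Phi(t)\big|
&\le\E\Big|1-\frac{1}{2\lambda}\E[\Delta^2|W]\Big|\\
&\quad+\frac12\min\Big\{\sqrt{\lambda^{-1}\E|\Delta|^3},\ \|\Delta\|_\infty\Big\}.
\end{split}\end{equation*}
\end{enumerate}

\section{Rotations in a plane}\label{S:rotations}

In \cite{MM}, the identity \eqref{E:kernel} below is reached by conjugating a
small rotation by a Haar-distributed matrix, computing moments of the entries,
and passing to a limit. An integration over a circle is enough. The passage from
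such an identity to a total variation bound is classical (cf.\
\cite{Stein,CPU}), and is written out for completeness.

\begin{proof}[Proof of Theorem \ref{T:sphere}]
We may take $W_\theta=X_1$. Let $f$ have a bounded continuous derivative. For
each $r\ge0$, the function
$$\frac{d}{ds}\big[r\sin s\ f(r\cos s)\big]
=r\cos s\ f(r\cos s)-r^2\sin^2 s\ f'(r\cos s)$$
integrates to zero over $[0,2\pi]$. Given its length, $(X_1,X_2)$ is uniform on
a circle, and so
\begin{equation}\label{E:kernel}
\E\big[X_1f(X_1)\big]=\E\big[X_2^2f'(X_1)\big].
\end{equation}

Let $k:\R\to[0,1]$ be continuous, let $c=\E k(Z)$, and set
$$f(w)=\frac1{\varphi(w)}\int_{-\infty}^w(k-c)\varphi
=\frac1{\varphi(w)}\int_w^\infty(c-k)\varphi ,$$
so that $f'(w)=k(w)-c+wf(w)$. Use the first formula for $w<0$ and the second for
$w\ge0$. They express $wf(w)$ as the integral of $c-k$ against a positive
measure of mass
$$\frac{|w|}{\varphi(w)}\int_{|w|}^\infty\varphi(s)\,ds
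\le\frac1{\varphi(w)}\int_{|w|}^\infty s\varphi(s)\,ds=1.$$
Hence $c-1\le wf(w)\le c$, which gives $|f'|\le1$. By \eqref{E:kernel},
$$|\E k(X_1)-c|=\big|\E\big[(1-X_2^2)f'(X_1)\big]\big|
\le\E\big|1-\E[X_2^2|X_1]\big|.$$
The supremum of the left side over $k$ is $\frac12d_{TV}(X_1,Z)$, so the first
inequality holds.

For the others we argue as in \cite{MM}. By symmetry among $X_2,\ldots,X_n$,
$$(n-1)\big(\E[X_2^2|X_1]-1\big)
=\E\big[\|X\|_2^2-n\,\big|\,X_1\big]-(X_1^2-1).$$
The second inequality follows because $\E|X_1^2-1|\le2$, and the third follows
from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
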